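\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Lk}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}
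\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Widder's theory with measurable coefficients]{Widder's theory for nonlocal heat equations with measurable coefficients and general L\'evy measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the nonnegative solutions of nonlocal heat equations whose coefficients are measurable in space and time and comparable to those of a symmetric L\'evy operator. The L\'evy measure may be singular, its tail and its scaling are arbitrary, and a local part is allowed. If the heat kernel of the L\'evy operator is bounded by a power of $1/t$, we prove the analogue of the Widder--Aronson theorem: integration against the fundamental solution is a bijection from the admissible initial traces onto the nonnegative solutions. For locally integrable data we find the threshold for uniqueness. For operators of order at most $\alpha\in(1,2]$ whose heat kernel is bounded by $\exp(Ct^{-\theta})$, uniqueness holds if $(\alpha-1)\theta<1$. In dimension at least two it can fail if $(\alpha-1)\theta=1$, with coefficients arbitrarily close to~$1$. For jumps of bounded variation no bound on the heat kernel is needed.
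\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent\emph{Goal.} This paper describes all nonnegative solutions of
\begin{equation}\tag{NLHE}\label{NLHE}
\partial_tu+\Lk_tu=0\quad\text{in }\Rd\times(0,T),\qquad 0<T<\infty,
\end{equation}
for operators with bounded measurable coefficients,
\[
\Lk_tu(x)=-\operatorname{div}\big(A(x,t)\nabla u(x)\big)+\mathrm{P.V.}\!\int\big(u(x)-u(x+z)\big)\,a(x,x+z,t)\dd\nu(z).
\]
Here $\nu$ is a symmetric measure on $\Rd\setminus\{0\}$ with $\int(1\wedge|z|^2)\dd\nu<\infty$. The coefficients are Borel functions and, for a fixed symmetric matrix $Q\ge0$ and constants $0<\lambda\le\Lambda$,
\begin{equation}\tag{E}\label{E}
A=A^{\mathsf T},\quad \lambda Q\le A\le\Lambda Q,\qquad a(x,y,t)=a(y,x,t),\quad\lambda\le a\le\Lambda .
\end{equation}
The purely nonlocal case is $Q=0$. We call the L\'evy operator with $A=Q$ and $a=1$ the \emph{reference operator}. Its symbol and, when it exists, its heat kernel are
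\[
m(\xi)=Q\xi\cdot\xi+\int\big(1-\cos(\xi\cdot z)\big)\dd\nu(z),\qquad P_t(x)=(2\pi)^{-d}\int e^{ix\cdot\xi-tm(\xi)}\dd\xi .
\]
A Widder theory has to decide whether every nonnegative solution has an initial trace, whether the trace determines the solution, and which measures are traces. We do this with no condition on the tail, the scaling or the absolute continuity of $\nu$. We also show that for certain $\nu$ an arbitrarily small perturbation of the coefficients produces nonuniqueness, and we locate the threshold at which this begins.

\medskip
\noindent\emph{The local theory.} Widder~\cite{Wi} proved that nonnegative solutions of the heat equation are Gaussian integrals of measures. Aronson~\cite{Ar} extended this to uniformly parabolic equations in divergence form with measurable coefficients. His proof, like its later extensions (see~\cite{IM}), rests on the parabolic Harnack inequality.

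\medskip
\noindent\emph{Earlier results for nonlocal operators.} The fractional Laplacian was treated in~\cite{BPSV,BSV}. Gonz\'alvez, Quir\'os, Soria and Vondra\v{c}ek~\cite{GQSV} asked for a theory covering the widest possible class of L\'evy-type operators. They built one for translation invariant kernels with mixed polynomial growth, for anisotropic sums of these, and for their sums with $-\Delta$. Their argument needs $P_t$ to be comparable with $P_1$ for every $t>0$, which excludes compactly supported or rapidly decaying kernels. Nonnegative harmonic functions of arbitrary L\'evy operators were classified in~\cite{GK}, by a method tied to translation invariance.

The closest result for measurable coefficients is due to Liao and Weidner~\cite{LW}. They consider kernels that are bounded by $\Lambda|x-y|^{-d-2s}$ and $H^s$-coercive on all balls, and solutions that are integrable against $(1+|x|)^{-d-2s}$. Their main tool is a weak Harnack inequality. Our results contain theirs when the kernel is pointwise comparable to $|x-y|^{-d-2s}$, but not when only the integrated lower bound holds. Outside their setting we know of no Widder theorem for nonlocal equations with measurable coefficients. In ours, the Harnack inequality is false in general (see~\cite{CKW}), and no natural weight is given in advance.

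\medskip
\noindent\emph{Solutions and initial traces.} Let $D_zf(x)=f(x+z)-f(x)$, and put
\begin{gather*}
\Gamma(f)=Q\nabla f\cdot\nabla f+\frac12\int(D_zf)^2\dd\nu(z),\qquad \E(f)=\int\Gamma(f)\dd x,\qquad \Hs=\{f\in L^2:\E(f)<\infty\},\\
\E_t(f,g)=\int A\nabla f\cdot\nabla g\dd x+\frac12\iint D_zf(x)\,D_zg(x)\,a(x,x+z,t)\dd\nu(z)\dd x .
\end{gather*}

\begin{definition}\label{def:sol}
A function $u\ge0$ is a \emph{weak solution} of~\eqref{NLHE} if $\eta u\in L^2_\loc((0,T);\Hs)$ for all $\eta\in C_c^\infty(\Rd)$, the function $\int_{|z|>1}u(x+z,t)\dd\nu(z)$ belongs to $L^1_\loc(\Rd\times(0,T))$, and
\[
\int_0^T\!\!\int u\,\partial_t\psi\dd x\dd t=\int_0^T\E_t(u,\psi)\dd t\quad\text{for all }\psi\in C^\infty_c(\Rd\times(0,T)).
\]
It has \emph{initial trace} $\mu_0$, a Radon measure, if $\int u(x,t)\eta(x)\dd x\to\int\eta\dd\mu_0$ as $t\to0^+$ for all $\eta\in C_c(\Rd)$. Limits as $t\to0^+$ are essential limits.
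\end{definition}

The integrability conditions serve only to give a meaning to the equation. Nothing is required near $t=0$.

\medskip
\noindent\emph{Assumptions on the reference operator.} We always assume that
\begin{equation}\tag{A0}\label{A0}
\text{the support of $\nu$ spans $\Rd$.}
\end{equation}
The remaining hypotheses concern only small jumps. Each result uses one of the following, where the bounds on $P_t(0)$ are required for $0<t\le1$:
\begin{gather}
\tag{A1}\label{A1}
\left\{\begin{array}{l}\int_{|z|\le1}|z|^\alpha\dd\nu<\infty,\quad Q=0\text{ if }\alpha<2,\quad P_t(0)\le\exp(Ct^{-\theta}),\\[3pt]
\text{for some $\alpha\in(1,2]$ and $\theta>0$ with }(\alpha-1)\theta<1;\end{array}\right.\\
\tag{A1$'$}\label{A1'}
\textstyle Q=0\quad\text{and}\quad\int_{|z|\le1}|z|\dd\nu<\infty;\\
\tag{A2}\label{A2}
P_t(0)\le Ct^{-N}\quad\text{for some }N>0.
\end{gather}
Condition~\eqref{A2} implies~\eqref{A1} with $\alpha=2$. It holds whenever $m(\xi)\ge c|\xi|^\beta$ for large $\xi$ and some $\beta>0$. Some examples follow.

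\medskip
\begin{center}
\begin{tabular}{|l|c|}\hline
Reference operator & Hypothesis\\\hline
the three families of~\cite{GQSV} mentioned above & \eqref{A2}\\
a nondegenerate stable measure cut off at $|z|=1$, plus any symmetric L\'evy measure & \eqref{A2}\\
$Q>0$, and any $\nu$ satisfying~\eqref{A0} & \eqref{A2}\\
$m(\xi)\ge c\log^\gamma|\xi|$ for large $\xi$, with $\gamma>2$ & \eqref{A1}\\
$Q=0$ and $\nu$ finite; the operator $\log(1-\Delta)$ & \eqref{A1'}\\\hline
\end{tabular}
\end{center}
\medskip

\noindent\emph{Main results and organization of the paper.} Section~\ref{sec2} constructs the fundamental solution $p(x,t;y,s)$ and estimates it. Section~\ref{sec3} contains the main result, Corollary~\ref{cor:main}: \emph{under~\eqref{A0} and~\eqref{A2}, every nonnegative weak solution has an initial trace $\mu_0$ and is given by}
\begin{equation}\tag{RF}\label{RF}
u(x,t)=\int p(x,t;y,0)\dd\mu_0(y).
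\end{equation}
\emph{Conversely, whenever the right-hand side is locally integrable, it is a weak solution with trace $\mu_0\ge0$.} The admissible measures are described by the growth condition
\begin{equation}\tag{GC$_L$}\label{GC}
\int P_\tau\dd\mu_0<\infty\quad\text{for all }0<\tau<L,
\end{equation}
which is necessary with $L=\lambda T$ and sufficient with $L=\Lambda T$. Under~\eqref{A1} or~\eqref{A1'} the trace still exists, and uniqueness holds for data attained in $L^1_\loc$; see Theorems~\ref{thm:trace} and~\ref{thm:rep}.

In Section~\ref{sec4} we prove that~\eqref{A1} and~\eqref{A1'} are sharp. \emph{For $d\ge2$ and each $\alpha\in(1,2]$ there is an operator with $(\alpha-1)\theta=1$, whose coefficient is time independent and as close to $1$ as we wish, that has a nonnegative solution of mass one with zero initial trace} (Theorem~\ref{thm:counter}). Thus Aronson's theorem does not extend to all L\'evy operators. We do not know whether~\eqref{A1} is enough for uniqueness when the trace is a singular measure.

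The proof separates short and long jumps, as in Meyer's construction~\cite{Me,BBCK}. The key point is that, once the long jumps are prescribed, the rest of the evolution is a single short-jump equation with new time dependent coefficients. Estimates that are uniform in the coefficients are therefore applied once, and not after each jump. The contribution of $n$ long jumps in time $t$ is then between $(\lambda t)^n/n!$ and $(\Lambda t)^n/n!$ times translation invariant quantities. Comparing a short time with a longer one gains a factor that is exponentially small in $n$, and this gain replaces the Harnack inequality.

\medskip
\noindent\emph{Notation.} We write $\la f,g\ra=\int fg\dd x$, $B_R=B_R(0)$, and $|E|$ for Lebesgue measure. Inequalities between measurable functions hold almost everywhere. Constants may depend on the reference operator, $\lambda$, $\Lambda$ and $T$, but never on the particular coefficients.

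\section{The fundamental solution}\label{sec2}

By Lions' theorem~\cite[Chapter XVIII]{DL}, for $f\in L^2$ the equation has a unique solution $\U(t,s)f$ in $L^2((s,T);\Hs)\cap H^1((s,T);\Hs')$ with value $f$ at time $s$, and this solution is continuous in $L^2$. Since each $\E_t$ is a Dirichlet form, $\U(t,s)$ preserves positivity and is a contraction in every $L^q$. It extends to nonnegative functions by monotone convergence. Its adjoint is the propagator of the time-reversed coefficients. We use freely the chain rule in this class, and Kato's inequality: the positive part of a solution is a subsolution.

For $\delta\in(0,1]$, let $\Lk^\delta_t$, $\E^\delta_t$ and $S(t,s)$ be the operator, form and propagator obtained by restricting $\nu$ to $\{|z|\le\delta\}$. Let $\Cl$ be the class of these propagators, for all coefficients satisfying~\eqref{E} for $t\in\R$. It is closed under adjoints and under translation of the coefficients. Truncation changes $m$ by a bounded function, so it does not affect $\Hs$, \eqref{A1}, \eqref{A1'} or~\eqref{A2}.

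\emph{In Subsections~\ref{ss1}--\ref{ss3} the symbols $\nu,m,P,\Gamma,\E,\E_t$ refer to the truncated operator.} Constants may depend on $\delta$, and are uniform over $\Cl$.

\subsection{Short jumps: uniform bounds}\label{ss1}

Suppose that~\eqref{A1} holds. Jensen's inequality in Fourier variables gives
\begin{equation}\label{nash}
\|f\|_2^2\exp\big(-\tau\E(f)/\|f\|_2^2\big)\le\la P_\tau*f,f\ra\le P_\tau(0)\|f\|_1^2,\qquad\tau>0 .
\end{equation}
By Cauchy--Schwarz we deduce a Faber--Krahn inequality: if $|\{f\ne0\}|\le V$, then
\begin{equation}\label{FK}
\E(f)\ge\Theta(V)\|f\|_2^2,\qquad \Theta(V):=\sup_{\tau>0}\frac1\tau\log_+\frac1{VP_\tau(0)} .
\end{equation}
The first lemma is the classical argument of Nash~\cite{Na}, in the form given by Davies~\cite{Da}.

\begin{lemma}\label{lem:nash}
Assume~\eqref{A1} and let $k>\theta$. If $f\in L^2$ is a probability density, then
\[
\log\|S(s+t,s)f\|_2^2\le kt^{-k}\int_0^tr^{k-1}\log P_{2\lambda r/k}(0)\dd r .
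\]
In particular $\|S(t,s)\|_{L^1\to L^\infty}\le C_\eps$ for $t-s\ge\eps$.
\end{lemma}

\begin{proof}
Let $y(r)=\log\|S(s+r,s)f\|_2^2$. The energy identity and~\eqref{nash} give $y'\le-\frac{2\lambda}\tau(y-\log P_\tau(0))$ for all $\tau>0$. With $\tau=2\lambda r/k$ this reads $(r^ky)'\le kr^{k-1}\log P_{2\lambda r/k}(0)$, and we integrate. The last claim follows by duality and composition.
\end{proof}

Next we bound how much a regular function can change in a short time, by Stampacchia's method~\cite{St}.

\begin{lemma}\label{lem:drift}
Assume~\eqref{A1}. Let $h\in\Hs$ and $V,\tau>0$. Suppose that there is a function $\ell>0$ such that, for all $g\in\Hs$, $r\in(0,\tau]$ and $t$,
\begin{equation}\label{hyp:drift}
|\E_t(h,g)|^2\le\frac{\ell(r)^2}r\,|\{g\ne0\}|\Big(\E(g)+\frac{\|g\|_2^2}r\Big).
\end{equation}
Put $r_j=\min\{\tau,1/\Theta(2^{-j}V)\}$. Then, with $C=C(\lambda,\Lambda)$,
\[
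\|S(t,s)h-h\|_\infty\le C\big(\tau\E(h)/V\big)^{1/2}+C\sum_{j\ge0}\ell(r_j)\quad\text{for }0\le t-s\le\tau .
\]
If $\Gamma(h)\le\sigma^2$, then~\eqref{hyp:drift} holds with $\ell(r)=\Lambda\sigma\sqrt{2r}$.
\end{lemma}

\begin{proof}
The function $w=S(\cdot,s)h-h$ vanishes at time $s$ and satisfies $\la\partial_tw,g\ra+\E_t(w,g)=-\E_t(h,g)$. Taking $g=w$ we get $\|w\|_2^2\le\Lambda\tau\E(h)$. Hence $|\{w(t)>k_0\}|\le V$ for $k_0=(\Lambda\tau\E(h)/V)^{1/2}$.

Suppose that $|\{w(t)>k_j\}|\le V_j:=2^{-j}V$ for all $t\in[s,s+\tau]$. Take $g=(w-k_j)_+$ and $y=\|g\|_2^2$. Since $\E_t(w,g)\ge\lambda\E(g)$, Young's inequality and~\eqref{hyp:drift} yield
\[
y'+\frac{3\lambda}2\E(g)\le\frac{\lambda y}{2r_j}+\frac{2\ell(r_j)^2V_j}{\lambda r_j},\qquad y(s)=0 .
\]
If $r_j=\tau$, Gronwall's lemma gives $y\le C\ell(r_j)^2V_j$. Otherwise $\E(g)\ge y/r_j$ by~\eqref{FK}, and the same bound follows. By Chebyshev's inequality, $|\{w(t)>k_{j+1}\}|\le V_{j+1}$ with $k_{j+1}=k_j+C\ell(r_j)$. Thus $w\le\lim k_j$. The same argument applies to $-h$.

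The last assertion follows from Cauchy--Schwarz, because $D_zg(x)=0$ unless $x$ or $x+z$ lies in $\{g\ne0\}$.
\end{proof}

\begin{corollary}\label{cor:drift}
Assume~\eqref{A1} or~\eqref{A1'}. There is $\kappa\in(0,1]$, independent of $\delta$, $\lambda$ and $\Lambda$, such that
\[
\|S(t,s)h-h\|_\infty\le C\|\nabla h\|_\infty\log(2+R)\,(t-s)^\kappa\quad\text{for }h\in C_c^\infty(B_R),\ 0\le t-s\le1.
\]
Moreover $S(t,s)1=1$, and $S(t,s)$ preserves integrals.
\end{corollary}

\begin{proof}
Let $\|\nabla h\|_\infty=1$. Under~\eqref{A1'} we have $|\Lk^\delta_th|\le C$, and Duhamel's formula gives the bound with $\kappa=1$.

Assume~\eqref{A1} and split the jumps at $|z|=l:=r^{1/\alpha}$. By the last step of the previous proof, the shorter ones and the local part contribute to $|\E_t(h,g)|$ at most $C(l^{2-\alpha}|\{g\ne0\}|\E(g))^{1/2}$. The longer ones contribute at most $C\|g\|_1\int_{|z|>l}|z|\dd\nu\le Cl^{1-\alpha}\|g\|_1$. So~\eqref{hyp:drift} holds with $\ell(r)=Cr^{1/\alpha}$.

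Choosing $\tau=C'j^{-1/\theta}$ in~\eqref{FK}, with $C'$ large, we find $\Theta(2^{-j})\ge cj^\gamma$ for large $j$, where $\gamma=1+1/\theta$. The condition $(\alpha-1)\theta<1$ says precisely that $\gamma>\alpha$. We apply Lemma~\ref{lem:drift} with $\tau=t-s$ and $V=(2+R)^d$, so that $\E(h)\le CV$. The resulting bound is
\[
C\tau^{1/2}+C\tau^{1/\alpha}\log(2+R)+C\sum_{j\ge1}\min\{\tau,j^{-\gamma}\}^{1/\alpha}\le C\log(2+R)\,\tau^\kappa,
\]
with $\kappa=\min\{1/2,\,1/\alpha-1/\gamma\}$.

Finally, take $h=\eta(\cdot/R)$ with a cutoff function $\eta$ and let $R\to\infty$. This gives $S1=1$, and the same holds for the adjoint.
\end{proof}

\subsection{Short jumps: decay at infinity}\label{ss2}

We iterate Corollary~\ref{cor:drift} along a chain of balls; compare~\cite{GHL}. What matters below is that the exponent becomes large as $\delta\to0$.

\begin{lemma}\label{lem:tail}
Assume~\eqref{A1} or~\eqref{A1'}, and let $g_\delta(r)=(1+r)^{-\kappa r/(4\delta)}$. For every Borel set $E$ and $0\le t-s\le T$,
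\[
S(t,s)\one_E\le Cg_\delta\big(\dist(\cdot,E)\big).
\]
Under~\eqref{A1}, for $\eps\le t-s\le T$ the kernel of $S(t,s)$ is at most $C_\eps g_\delta(|x-y|/2)$.
\end{lemma}

\begin{proof}
We may assume that $s=0$ and that $E$ is bounded. Let $u=S(\cdot,0)\one_E$. Given $x_0$, let $h$ be the translate of a fixed cutoff function, supported in $B_\delta(x_0)$ and equal to $1$ in $B_{\delta/2}(x_0)$. For $\beta>0$ put
\[
H(t)=e^{-\beta t}S(t,0)h+\int_0^t\beta e^{-\beta(t-r)}S(t,r)h\dd r,\qquad Z=2e^{\beta t}(1-H).
\]
Then $0\le H\le1$ and $\partial_tZ+\Lk^\delta_tZ=2\beta e^{\beta t}(1-h)\ge0$. Corollary~\ref{cor:drift} gives $|H-h|\le C_1\beta^{-\kappa}$. For large $\beta$ it follows that $Z\ge e^{\beta t}$ outside $B_\delta(x_0)$, and $Z\le2C_1\beta^{-\kappa}e^{\beta t}$ in $B_{\delta/2}(x_0)$.

Suppose that $u(0)=0$ and $u\le Ke^{\beta t}$ in $B_{3\delta}(x_0)$. Then $(u-KZ)_+$ vanishes in $B_{3\delta}(x_0)\setminus B_\delta(x_0)$. As the jumps have length at most $\delta$, testing with $(u-KZ)_+\one_{B_\delta(x_0)}$ shows that $u\le KZ$ in $B_\delta(x_0)$. By induction,
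\[
u\le(2C_1\beta^{-\kappa})^ke^{\beta t}\quad\text{where }\dist(\cdot,E)>3k\delta .
\]
The choice $\beta=k$ proves the first claim.

For the second, use the Chapman--Kolmogorov identity at the time $(s+t)/2$. The intermediate point is at distance at least $|x-y|/2$ from $x$ or from $y$. In each case we bound one factor by Lemma~\ref{lem:nash}, and the integral of the other by the first claim.
\end{proof}

\subsection{Short jumps: continuity}\label{ss3}

This subsection is needed only for singular initial traces. The regularity theorems of~\cite{KS,CKW} rely on scaling assumptions, so we include a proof of what we need. It follows Nash's overlap argument~\cite{Na}, at suitably chosen scales. We use the Poincar\'e inequality for infinitely divisible laws~\cite{Ch},
\begin{equation}\label{poincare}
\Var_{P_\tau}(f)\le2\tau\la\Gamma(f),P_\tau\ra .
\end{equation}
It follows from $P_\tau*f^2-(P_\tau*f)^2=2\int_0^\tau P_r*\Gamma(P_{\tau-r}*f)\dd r$ and $\Gamma(P_r*f)\le P_r*\Gamma(f)$.

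\begin{lemma}\label{lem:overlap}
Assume~\eqref{A2}. There is $c_2>0$, and there are arbitrarily small times $\tau$, each with a radius $r>0$, such that
\[
\int\min\{S(\tau,0)f_1,S(\tau,0)f_2\}\dd x\ge c_2
\]
for all $S\in\Cl$ and all probability densities $f_1,f_2\in L^2$ supported in $B_r$.
\end{lemma}

\begin{proof}
\emph{Choice of scales.} Let $n=N+1$, and let $K>1$ be a constant to be fixed later. Let $\tau_2$ maximize $\tau^nP_\tau(0)$ on an interval $(0,\tau_0]$, with $\tau_0$ as small as we wish. Let $\tau_1$ maximize $\tau^{2n}P_\tau(0)$ on $(0,\tau_2/K]$. Both exist by~\eqref{A2}, and
\begin{equation}\label{regular}
P_\tau(0)\le(\tau_i/\tau)^{2n}P_{\tau_i}(0)\quad\text{for }\tau\le\tau_i,\ i=1,2.
\end{equation}
Put $V_i=1/P_{\tau_i}(0)$. From $\tau_1^{2n}/V_1\ge(\tau_2/K)^{2n}/V_2$ and $\tau_1^n/V_1\le\tau_2^n/V_2$ we get $\tau_1\ge\tau_2/K^2$ and $V_2\le K^{2n}V_1$.

The functions $\chi_i=V_iP_{\tau_i}$ satisfy $0\le\chi_i\le1$ and $\int\chi_i=V_i$. They are the Fourier transforms of probability measures $\pi_i$ proportional to $e^{-\tau_im}\dd\xi$. By~\eqref{regular}, $\int m\dd\pi_i=-\partial_\tau\log P_\tau(0)|_{\tau=\tau_i}\le2n/\tau_i$. Jensen's inequality and Plancherel's theorem then give
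\begin{equation}\label{chi}
\Gamma(\chi_i)\le\frac{2n}{\tau_i},\qquad\E(\chi_i)\le\frac{2nV_i}{\tau_i},\qquad\la1-\chi_2,P_{\tau_1}\ra=\int(1-e^{-\tau_1m})\dd\pi_2\le\frac{2n}K .
\end{equation}

\emph{Concentration.} Using $\tau=2^{-j/(4n)}\tau_1$ in~\eqref{FK}, we obtain from~\eqref{regular} that $\Theta(2^{-j}V_1)\ge c\,2^{j/(4n)}/\tau_1$ for $j\ge1$. By Lemma~\ref{lem:drift} there is $\eps\in(0,\min\{1,1/\lambda\})$, independent of $K$ and $\tau_0$, such that $|S(t,0)^*\chi_1-\chi_1|\le1/8$ for $t\le\eps\tau_1$. We set $\tau=\eps\tau_1$ and choose $r$ so that $\chi_1\ge7/8$ in $B_r$.

Let $\rho_i=S(\cdot,0)f_i$ and $t\in[\tau/2,\tau]$. Since $\la\rho_i,\chi_1\ra\ge3/4$, at least half of the mass of $\rho_i$ lies in $\Omega=\{\chi_1\ge1/2\}$, and $|\Omega|\le2V_1$. Hence at least a quarter lies in $\Omega_i=\Omega\cap\{V_1\rho_i\ge1/8\}$. Lemma~\ref{lem:nash} with $k=2$ and~\eqref{regular} give $\|\rho_i\|_2^2\le C/V_1$. Therefore $|\Omega_i|\ge2c_1V_1$, with $c_1>0$ independent of $K$ and $\tau_0$.

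Suppose that $\int\min\{\rho_1,\rho_2\}<c_1b$ at time $\tau$, where $b$ is small. By positivity and conservation of mass, the same is true at earlier times. So $\Omega'=\Omega_2\cap\{V_1\rho_1<b\}$ has measure at least $c_1V_1$. Put
\[
g=\log(1+V_1\rho_1/b),\qquad L=\log\frac1{8b},\qquad f=\min\{g/L,1\}.
\]
Then $f=1$ on $\Omega_1$ and $f\le1/2$ on $\Omega'$. Since $P_{\tau_1}\ge1/(2V_1)$ on $\Omega$,
\begin{equation}\label{varlow}
\Var_{P_{\tau_1}}(f)\ge c_1^2/16\quad\text{for all }t\in[\tau/2,\tau].
\end{equation}

\emph{A logarithmic estimate.} Let $\E_*$ be $\E$ with the weight $\chi_2^2$ in the local part and $\min\{\chi_2(x),\chi_2(x+z)\}^2$ in the nonlocal part. For $A_1,A_2\ge0$ and $q\in\R$,
\begin{align*}
A_1^2(e^q-1)+A_2^2(e^{-q}-1)&=(A_1e^{q/2}-A_2e^{-q/2})^2-(A_1-A_2)^2\\
&\ge\tfrac12\min\{A_1,A_2\}^2q^2-2(A_1-A_2)^2 .
\end{align*}
We test the equation for $\rho_1$ with $\chi_2^2/(\rho_1+b/V_1)$. The last inequality, and Young's inequality for the local part, give
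\[
\frac{\mathrm d}{\mathrm dt}\la\chi_2^2,g\ra\ge\frac\lambda2\E_*(g)-2\Lambda\E(\chi_2).
\]
Moreover $0\le\la\chi_2^2,g\ra\le V_2\log(1/b)+V_1$. Hence $\tau_1\E_*(g)\le C_KLV_1$ for some $t\in[\tau/2,\tau]$, and at that time $\tau_1\E_*(f)\le C_KV_1/L$. By~\eqref{poincare}, \eqref{chi} and $P_{\tau_1}\le1/V_1$,
\[
\Var_{P_{\tau_1}}(f)\le2\Var_{P_{\tau_1}}(\chi_2f)+\frac{4n}K\le\frac{8\tau_1}{V_1}\E_*(f)+8\tau_1\|\Gamma(\chi_2)\|_\infty+\frac{4n}K\le\frac{C_K}L+\frac{20n}K .
\]
If we fix $K$ large and then $b$ small, this contradicts~\eqref{varlow}. So the lemma holds with $c_2=c_1b$.
\end{proof}

\begin{proposition}\label{prop:cont}
Assume~\eqref{A2}, and let $\tau>0$. The functions $S(t,s)f$, with $S\in\Cl$, $t-s\ge\tau$ and $0\le f\le1$, have a common modulus of continuity.
\end{proposition}

\begin{proof}
Let $o(R,\tau)$ be the supremum of their essential oscillations on balls of radius $R$, and $o(\tau)=\lim_{R\to0}o(R,\tau)$. Fix $R$, and take $\tau'<\min\{\tau,1\}$ and $r<R/2$ as in Lemma~\ref{lem:overlap}. Let $t-s\ge2\tau$, and let $f_1,f_2\in L^2$ be probability densities in $B_r$.

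The densities $\rho_i=S(t,t-\tau')^*f_i$ have a common part of mass at least $c_2$. By Corollary~\ref{cor:drift}, each has mass at most $C_R(\tau')^\kappa$ outside $B_R$. Therefore
\[
\la f_1-f_2,S(t,s)f\ra=\la\rho_1-\rho_2,S(t-\tau',s)f\ra\le(1-c_2)\,o(R,\tau)+2C_R(\tau')^\kappa .
\]
By translation invariance of $\Cl$, the right-hand side bounds $o(2\tau)$. Letting $\tau'\to0$ and then $R\to0$ gives $o(2\tau)\le(1-c_2)o(\tau)$ for all $\tau$. Hence $o(\tau)\le(1-c_2)^ko(2^{-k}\tau)\le(1-c_2)^k$ for every $k$.
\end{proof}

\subsection{Adding the long jumps}\label{ss4}

We return to the original meaning of $\nu$, $P$ and $\E_t$. From here to the end of Section~\ref{sec3} we assume~\eqref{A0}, and either~\eqref{A1} or~\eqref{A1'}.

\medskip
\noindent\emph{Choice of $\delta$.} By~\eqref{A0}, symmetry and the compactness of the sphere, there are $\delta_0,c_0\in(0,1)$ such that
\begin{equation}\label{cone}
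\nu\big(\{z:\ z\cdot e\ge2\delta_0,\ |z|\le1/\delta_0\}\big)\ge c_0\quad\text{for every unit vector }e.
\end{equation}
Put $M=2/\delta_0$ and $G(x)=(1+|x|)^{-M|x|}$. We write $G(r)$ for its value at $|x|=r$. We fix once and for all $\delta\le\delta_0$ with $\kappa/(4\delta)\ge12M$. By Lemma~\ref{lem:tail}, for $t-s\le T$,
\begin{equation}\label{G4}
S(t,s)\one_{B_R}\le C_RG^4,\qquad\text{and}\qquad S(t,s)f\le C_\eps G^4*f\quad\text{if \eqref{A1} holds, $f\ge0$, $t-s\ge\eps$.}
\end{equation}

\noindent\emph{The weights.} Let $\nu_\delta=\nu(\{|z|>\delta\})$. Let $\omega$ be the restriction of $\nu$ to $\{|z|>\delta\}$, plus an atom of mass $\nu_\delta$ at the origin. Let $R_0=\delta_0^{-3}$, and fix an even function $\eta_0\in C_c(\Rd)$ with $\one_{B_{R_0}}\le\eta_0\le1$. Define
\[
e^{\tau\omega}=\sum_{n\ge0}\frac{\tau^n}{n!}\,\omega^{*n},\qquad W_\tau=e^{\tau\omega}*\eta_0 .
\]
The functions $W_\tau$ are even, bounded and continuous, and they increase with $\tau$.

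\begin{lemma}\label{lem:W}
Let $\tau,\eps,R>0$.

\noindent\textup{(i)} $G\le C_\eps W_\eps$, and $\frac{\tau^n}{n!}\,\omega^{*n}*W_\tau\le W_{2\tau}$ for all $n$.

\noindent\textup{(ii)} $e^{\tau\omega}*G\le C_\eps W_{\tau+\eps}$, and $W_\tau(x+y)\le C_{R,\eps}W_{\tau+\eps}(y)$ for $|x|\le R$.

\noindent\textup{(iii)} Under~\eqref{A1}, $P_\tau\le C_{\tau,\eps}W_{\tau+\eps}$ and $W_\tau\le C_{\tau,\eps}P_{\tau+\eps}$.
\end{lemma}

\begin{proof}
If $|x|\ge R_0$ and $z$ belongs to the set in~\eqref{cone} with $e=x/|x|$, then $|x-z|\le|x|-\delta_0$. Using also the atom at the origin, we get $\omega*\one_{B_R}\ge c_0\one_{B_{R+\delta_0}}$ for $R\ge R_0$. Hence $W_\eps(x)\ge(c_0\eps)^n/n!$ with $n=\lceil|x|/\delta_0\rceil$, and this is at least $c_\eps G(x)$. The rest of (i) and (ii) follows from $e^{\tau\omega}*W_\sigma=W_{\tau+\sigma}$.

Let $P^\delta$ be the heat kernel of the truncated reference operator. Then $P_\tau=e^{-2\nu_\delta\tau}e^{\tau\omega}*P^\delta_\tau$. So~\eqref{G4}, with $\lambda=\Lambda=1$, and (ii) give the first inequality in (iii). The second follows from $P_{\tau+\eps}=e^{-2\nu_\delta\tau}e^{\tau\omega}*(P_\tau^\delta*P_\eps)$, once we know that $P_\eps>0$.

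Suppose that $P_\eps(x)=0$. Since $P_\eps=P_t*P_{\eps-t}$ and $P_{\eps-t}(0)>0$, we have $P_t(x)=0$ for all $t<\eps$. By analyticity in $t$, this holds for all $t>0$. That is impossible, because $P_1>0$ in some ball $B_r$, and then $P_n>0$ in $B_{nr}$.
\end{proof}

\noindent\emph{The expansion in long jumps.} Let $c_*=(\lambda+\Lambda)\nu_\delta$. We have $\Lk_t=\Lk^\delta_t+c_*-\J_t$, where
\[
\J_tf(x)=c_*f(x)+\int_{|z|>\delta}\big(f(x+z)-f(x)\big)a(x,x+z,t)\dd\nu(z).
\]
The operator $\J_t$ is bounded and self-adjoint, and
\begin{equation}\label{Jcomp}
\lambda\,\omega*f\le\J_tf\le\Lambda\,\omega*f\quad\text{for }f\ge0 .
\end{equation}
Iterating Duhamel's formula gives
\begin{equation}\label{dyson}
\U(t,s)=e^{-c_*(t-s)}\sum_{n\ge0}S_n(t,s),\qquad S_0=S,\quad S_n(t,s)=\int_s^tS_{n-1}(t,r)\J_rS(r,s)\dd r .
\end{equation}

\begin{proposition}\label{prop:bounds}
There is $R_1$ such that, for $0<\tau=t-s\le T$,
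\begin{gather}
S_n(t,s)\one_{B_R}\le C_R\frac{(\Lambda\tau)^n}{n!}\,\omega^{*n}*G,\label{Sn}\\
\U(t,s)\one_{B_{R_1}}\ge c\,W_{\lambda\tau},\qquad\U(t,s)\one_{B_R}\le C_{R,\eps}W_{\Lambda\tau+\eps},\label{twosided}\\
\U(t,s)f\le C_\eps W_{\Lambda\tau+\eps}*f\quad\text{if \eqref{A1} holds, $f\ge0$ and $\tau\ge\eps$.}\label{pointwise}
\end{gather}
The same bounds hold for the adjoints.
\end{proposition}

\begin{proof}
Let $T_zf=f(\cdot+z)$. By~\eqref{Jcomp}, for $f\ge0$ the function $S_n(t,s)f$ lies between $\lambda^n$ and $\Lambda^n$ times
\[
\int_{s<r_1<\dots<r_n<t}\int S(t,r_n)T_{z_n}S(r_n,r_{n-1})\cdots T_{z_1}S(r_1,s)f\dd\omega(z_1)\cdots\dd\omega(z_n)\dd r .
\]
Moving a translation to the left of a propagator only translates its coefficients. Hence the integrand equals $T_{z_1+\dots+z_n}\widetilde S(t,s)f$. The coefficients of $\widetilde S$ are, on each of the $n+1$ time intervals, a spatial translate of the original ones. Thus $\widetilde S\in\Cl$.

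It follows that if $g_-\le\widetilde S(t,s)f\le g_+$ for every $\widetilde S\in\Cl$, then
\[
\frac{(\lambda\tau)^n}{n!}\,\omega^{*n}*g_-\le S_n(t,s)f\le\frac{(\Lambda\tau)^n}{n!}\,\omega^{*n}*g_+ .
\]
The upper bounds now follow from~\eqref{G4} and Lemma~\ref{lem:W}(ii). For the lower bound, Lemma~\ref{lem:tail} and $\widetilde S1=1$ show that $\widetilde S(t,s)\one_{B_{R_1}}\ge\eta_0/2$ if $R_1$ is large. The adjoints correspond to the time-reversed coefficients.
\end{proof}

Under~\eqref{A1}, estimate~\eqref{pointwise} shows that $\U(t,s)$ has a bounded kernel $p(x,t;y,s)$, the \emph{fundamental solution}.

Assume now~\eqref{A2}. Every term of~\eqref{dyson} with $n\ge1$ is also the integral of $S(t,r)$ applied to a bounded function. So Proposition~\ref{prop:cont} extends to the $S_n$, to $\U$, and to their adjoints. Composing with the $L^1\to L^\infty$ bound, we see that $\U(t,s)$ and its adjoint map the unit ball of $L^1$ into an equicontinuous family. Hence $p$ has a version that is continuous in $(x,y)$, and so does the kernel of $S$. We use these versions to let the operators act on nonnegative measures. For bounded $f$ the adjoint of~\eqref{dyson} is a uniformly convergent series of continuous functions. By duality, \eqref{dyson} and the Chapman--Kolmogorov identity remain true for measures.

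\section{Nonnegative solutions}\label{sec3}

\subsection{An integral formulation}

Let $u$ be a nonnegative weak solution, and put $v=e^{c_*t}u$. By Definition~\ref{def:sol}, in the weak sense,
\begin{equation}\label{veq}
\partial_tv+\Lk^\delta_tv=F,\qquad0\le F:=\J_tv\in L^1_\loc(\Rd\times(0,T)).
\end{equation}
Let $j_k$ be a sequence of even nonnegative mollifiers in $x$. By~\eqref{veq}, after a change on a null set of times, each $v*j_k$ belongs to $W^{1,1}_\loc((0,T);C^2(\overline{B_R}))$ for all $R$. Let $I\subset(0,T)$ be a set of full measure on which no change is needed and $v(t)\in L^2_\loc$.

\begin{lemma}\label{lem:pair}
Let $s<t$ belong to $I$. Let $\zeta\in L^2((s,t);\Hs)\cap C([s,t];L^2)$ be bounded and supported in a fixed ball. If $-\partial_r\zeta+\Lk^\delta_r\zeta\le0$ in the sense of distributions, then
\[
\la v(t),\zeta(t)\ra\ge\la v(s),\zeta(s)\ra+\int_s^t\la F,\zeta\ra\dd r .
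\]
If $-\partial_r\zeta+\Lk^\delta_r\zeta\ge0$, the opposite inequality holds.
\end{lemma}

\begin{proof}
We test the inequality for $\zeta$ with $v_k=v*j_k\ge0$, and compute $\partial_rv_k$ from~\eqref{veq}. This gives
\[
\la v_k(t),\zeta(t)\ra-\la v_k(s),\zeta(s)\ra\ge\int_s^t\Big(\la F*j_k,\zeta\ra+\E^\delta_r(v*j_k,\zeta)-\E^\delta_r(v,\zeta*j_k)\Big)\dd r .
\]
Since the jumps are bounded, $v$ can be replaced by $\eta v$ for a suitable cutoff function $\eta$. Mollifications converge in $L^2((s,t);\Hs)$, so the last two terms cancel as $k\to\infty$. The first converges because $\zeta$ is bounded. For the second statement, apply the first to $-\zeta$.
\end{proof}

Positivity alone forces a growth condition.

\begin{lemma}\label{lem:growth}
For $s<t$ in $I$,
\begin{equation}\label{super}
v(t)\ge S(t,s)v(s)+\int_s^tS(t,r)F(r)\dd r .
\end{equation}
Moreover, if $0<t_0<T$ and $0<2\sigma<\lambda(T-t_0)$, then
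\begin{equation}\label{growth}
\sup_{s\in I,\,s\le t_0}\big(\la v(s),W_{2\sigma}\ra+\la v(s),G+\omega*G\ra\big)<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $0\le f\le1$ have compact support, and put $\varphi(r)=S(t,r)^*f$. The function $\zeta=(\varphi-\eps)_+$ has compact support by~\eqref{G4}, and it is a subsolution of the backward equation. Applying Lemma~\ref{lem:pair} and letting $\eps\to0$ we obtain~\eqref{super}.

Iterating~\eqref{super} and using~\eqref{dyson} gives $u(t)\ge\U(t,s)u(s)$. Choose $t_1\in I$ with $\lambda(t_1-t_0)\ge2\sigma$. By~\eqref{twosided}, for $s\le t_0$,
\[
c\la u(s),W_{2\sigma}\ra\le\la u(s),\U(t_1,s)^*\one_{B_{R_1}}\ra\le\int_{B_{R_1}}u(t_1)\dd x<\infty .
\]
Finally, $G+\omega*G\le CW_{2\sigma}$ by Lemma~\ref{lem:W}(i).
\end{proof}

The reverse inequality is more delicate. We control $v$ at infinity only in $L^1$, which does not suffice to estimate the errors produced by a smooth cutoff. We build instead a compactly supported supersolution that changes sign.

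\begin{proposition}\label{prop:duhamel}
Equality holds in~\eqref{super}.
\end{proposition}

\begin{proof}
Let $f$ and $\varphi$ be as above, and let $R$ be large. By~\eqref{G4}, $\varphi\le\eps_R:=CG(R)^4$ outside $B_R$. By Lemma~\ref{lem:tail}, the function $\Phi(r)=S(t,r)^*\one_{B_{2R}}$ is at least $3/4$ in $B_{R+3}$ and at most $1/4$ outside $B_{3R}$. Hence
\[
Z=\varphi+\eps_R(1-4\Phi)
\]
solves the backward equation, is negative in $B_{R+3}\setminus B_R$, and is nonnegative outside $B_{3R}$. Define
\[
\zeta=Z\ \text{ in }B_{R+3},\qquad\zeta=\min\{Z,0\}\ \text{ outside }B_R .
\]
The two definitions agree where they overlap, and $\zeta$ vanishes outside $B_{3R}$. A test function supported in $B_{R+2}$ sees only the solution $Z$, because $\delta\le1$. One supported outside $B_{R+1}$ sees only the supersolution $\min\{Z,0\}$. By a partition of unity, $-\partial_r\zeta+\Lk_r^\delta\zeta\ge0$.

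We have $\varphi\one_{B_R}-3\eps_R\one_{B_{3R}}\le\zeta\le\varphi+\eps_R\one_{B_{3R}}$. So Lemma~\ref{lem:pair} gives
\[
\la v(t),f\ra\le\la v(s),\varphi(s)\ra+\int_s^t\la F,\varphi\ra\dd r+3\eps_R\int_{B_{3R}}\Big(v(t)+v(s)+\int_s^tF\dd r\Big)\dd x .
\]
By~\eqref{growth} and~\eqref{Jcomp}, the last term is at most $CG(R)^4/G(3R)$. This tends to $0$ as $R\to\infty$.
\end{proof}

\subsection{Existence of an initial trace}

\begin{theorem}[Initial trace]\label{thm:trace}
Assume~\eqref{A0}, and~\eqref{A1} or~\eqref{A1'}. Every nonnegative weak solution of~\eqref{NLHE} has an initial trace $\mu_0$, and $\int W_\tau\dd\mu_0<\infty$ for all $\tau<\lambda T$. Under~\eqref{A1}, the growth condition~\eqref{GC} holds with $L=\lambda T$.
\end{theorem}

\begin{proof}
Let $\eta\in C_c^\infty(\Rd)$, and let $s<t$ in $I$ be small. By Proposition~\ref{prop:duhamel},
\[
\la v(t),\eta\ra-\la v(s),\eta\ra=\la v(s),S(t,s)^*\eta-\eta\ra+\int_s^t\la F(r),S(t,r)^*\eta\ra\dd r .
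\]
Corollary~\ref{cor:drift} and~\eqref{G4} give $|S(t,s)^*\eta-\eta|\le C\min\{t^\kappa,G^4\}\le Ct^{\kappa/2}G$. By~\eqref{growth}, the right-hand side above is $O(t^{\kappa/2})$. Hence $\la v(s),\eta\ra$ converges as $s\to0^+$. The measures $v(s)\dd x$ are nonnegative and locally uniformly bounded, so they converge vaguely to a Radon measure $\mu_0$. The growth bounds follow from~\eqref{growth} with $t_0$ small, lower semicontinuity, and Lemma~\ref{lem:W}(iii).
\end{proof}

\subsection{Uniqueness and the representation formula}

\begin{theorem}[Representation formula]\label{thm:rep}
Assume~\eqref{A0}, and let $u$ be a nonnegative weak solution of~\eqref{NLHE} with initial trace $\mu_0$. Suppose that one of the following holds:

\noindent\textup{(i)} the reference operator satisfies~\eqref{A2};

\noindent\textup{(ii)} it satisfies~\eqref{A1} or~\eqref{A1'}, $\mu_0=u_0\dd x$, and $u(t)\to u_0$ in $L^1_\loc$ as $t\to0^+$.

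\noindent Then $u(t)=\U(t,0)\mu_0$ for almost every $t\in(0,T)$. In particular, under any of the three assumptions, a nonnegative weak solution with zero trace vanishes identically.
\end{theorem}

\begin{proof}
We first extend Proposition~\ref{prop:duhamel} to $s=0$. Let $f$ be bounded with compact support, and $\varphi(s)=S(t,s)^*f$. Since $|\varphi|\le CG^4$, estimate~\eqref{growth} shows that $\int_{|x|>R}v(s)|\varphi(s)|\dd x\le CG(R)^3$ for all small $s\in I$. The same bound holds for $\mu_0$.

As $s\to0^+$, the functions $\varphi(s)$ are uniformly bounded and converge to $\varphi(0)$ in $L^2$. In case (i) they converge locally uniformly, by Proposition~\ref{prop:cont}. In both cases we conclude that $\la v(s),\varphi(s)\ra\to\int\varphi(0)\dd\mu_0$. Thus, setting $v(0)=\mu_0$,
\[
v(t)=S(t,s)v(s)+\int_s^tS(t,r)\J_rv(r)\dd r\quad\text{for }s<t,\ \ s\in I\cup\{0\},\ t\in I .
\]
All the terms are nonnegative, so we can iterate:
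\[
v(t)=\sum_{k<n}S_k(t,s)v(s)+\mathcal R_n,\qquad\mathcal R_n=\int_s^tS_{n-1}(t,r)\J_rv(r)\dd r .
\]
Fix $t_0<T$ and $\sigma$ as in Lemma~\ref{lem:growth}, and let $t\le t_0$. By~\eqref{Sn}, \eqref{Jcomp} and Lemma~\ref{lem:W}(i),
\[
\int_{B_R}\mathcal R_n\dd x\le C\,\frac{(\Lambda(t-s))^n}{n!}\sup_r\la v(r),\omega^{*n}*W_\sigma\ra\le C\Big(\frac{\Lambda(t-s)}\sigma\Big)^n\sup_r\la v(r),W_{2\sigma}\ra .
\]
The suprema are over $r\in I\cap(0,t_0]$, and the last one is finite by~\eqref{growth}. So $\mathcal R_n\to0$ in $L^1_\loc$ if $t-s<\sigma/\Lambda$, and then $u(t)=\U(t,s)u(s)$ by~\eqref{dyson}. Any $t\in I\cap(0,t_0]$ is reached from $0$ by finitely many such steps. The Chapman--Kolmogorov identity gives $u(t)=\U(t,0)\mu_0$.

For the last statement, note that a nonnegative solution with zero trace tends to $0$ in $L^1_\loc$.
\end{proof}

\subsection{Existence of solutions}

\begin{theorem}[Existence]\label{thm:exist}
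Assume~\eqref{A0} and~\eqref{A1}. Let $\mu_0$ be a nonnegative Radon measure, absolutely continuous unless~\eqref{A2} holds, and put $U(t)=\U(t,0)\mu_0$.

\noindent\textup{(i)} If $U(t)\in L^1_\loc(\Rd)$ for almost every $t\in(0,T)$, then $U$ is a locally bounded weak solution with initial trace $\mu_0$. If $\mu_0$ is absolutely continuous, it is attained in $L^1_\loc$.

\noindent\textup{(ii)} The hypothesis of \textup{(i)} holds if $\mu_0$ satisfies~\eqref{GC} with $L=\Lambda T$.
\end{theorem}

\begin{proof}
(i) Let $t_0\in(0,T)$, and choose $t_1>t_0$ with $U(t_1)\in L^1_\loc$. Since $U(t_1)=\U(t_1,s)U(s)$, the lower bound in~\eqref{twosided} gives
\begin{equation}\label{Ugrowth}
\la U(s),W_{\lambda(t_1-s)}\ra<\infty\quad\text{for }0<s<t_1,\qquad\int W_{\lambda t_1}\dd\mu_0<\infty .
\end{equation}
Let $\sigma=\lambda(t_1-t_0)/3$, and take $s<t_0$ close to $t_0$. By~\eqref{pointwise}, $U(t)\le CW_\sigma*U(s)$ for $t$ near $t_0$. Then also $\omega*U(t)\le CW_{2\sigma}*U(s)$. By Lemma~\ref{lem:W}(ii) and~\eqref{Ugrowth}, both $U$ and $\omega*U$ are locally bounded in $\Rd\times(0,T)$.

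Let $\mu_k$ be the restriction of $\mu_0$ to $B_k$, and $U_k(t)=\U(t,0)\mu_k$. For $t>0$ we have $U_k(t)\in L^1\cap L^\infty$, so the $U_k$ are weak solutions, and they increase to $U$. The functions $v_k=e^{c_*t}U_k$ satisfy~\eqref{veq}, with $v_k$ and $\J_tv_k$ locally bounded uniformly in $k$. We test with $\eta^2v_k$, where $\eta\in C_c^\infty(\Rd)$, and use the identity
\[
\E^\delta_t(v,\eta^2v)=\E_t^\delta(\eta v,\eta v)-\int v^2A\nabla\eta\cdot\nabla\eta\dd x-\frac12\iint_{|z|\le\delta}v(x)v(x+z)(D_z\eta)^2a\dd\nu\dd x .
\]
This bounds $\eta v_k$ in $L^2_\loc((0,T);\Hs)$. Passing to the limit, $U$ is a weak solution.

By Corollary~\ref{cor:drift} and~\eqref{dyson}, $\U(t,0)^*\eta\to\eta$ uniformly as $t\to0^+$. Hence $U_k$ has trace $\mu_k$. If $\mu_k$ is absolutely continuous, the convergence holds in $L^1_\loc$, by continuity in $L^2$ and contractivity in $L^1$. Finally, by~\eqref{twosided} and~\eqref{Ugrowth},
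\[
\int_{B_R}(U-U_k)(t)\dd x\le C_R\int_{|y|\ge k}W_{\lambda t_1}\dd\mu_0\to0\quad\text{as }k\to\infty,
\]
uniformly for small $t$. This proves the statements about the trace of $U$.

(ii) By~\eqref{twosided} and Lemma~\ref{lem:W}(iii), $\int_{B_R}U(t)\dd x\le C\int P_{\Lambda t+2\eps}\dd\mu_0$. This is finite if $\eps$ is small.
\end{proof}

Theorems~\ref{thm:trace}, \ref{thm:rep} and~\ref{thm:exist} together give the main result.

\begin{corollary}[Widder--Aronson theorem]\label{cor:main}
Let the reference operator satisfy~\eqref{A0} and~\eqref{A2}, and let the coefficients satisfy~\eqref{E}. Call a nonnegative Radon measure $\mu_0$ admissible if the right-hand side of~\eqref{RF} is locally integrable in $\Rd\times(0,T)$. Then~\eqref{RF} is a bijection from the admissible measures onto the nonnegative weak solutions of~\eqref{NLHE}, and its inverse is the initial trace. Every admissible measure satisfies~\eqref{GC} with $L=\lambda T$. Every nonnegative Radon measure satisfying~\eqref{GC} with $L=\Lambda T$ is admissible.
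\end{corollary}

\begin{remark}
The constants $\lambda$ and $\Lambda$ in the growth conditions cannot be improved in general, as constant coefficients show. If $P_\tau$ is comparable with $P_1$ for each $\tau$, as in~\cite{GQSV}, then admissibility is equivalent to $\int P_1\dd\mu_0<\infty$. In that case it depends neither on the coefficients nor on $T$.
\end{remark}

\section{Operators for which uniqueness fails}\label{sec4}

We now show that the strict inequality in~\eqref{A1} is necessary, and that the first moment in~\eqref{A1'} cannot be replaced by a moment of higher order. The idea is to conjugate a L\'evy operator by a measure preserving shear. The shear moves each jump by only a fraction of its size, and yet it sends the origin to infinity.

\begin{theorem}\label{thm:counter}
Let $d\ge2$, $\alpha\in(1,2]$, $\theta=1/(\alpha-1)$ and $Q=0$. There is a symmetric L\'evy measure $\nu$ satisfying~\eqref{A0} and
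\[
\int|z|^\alpha\dd\nu<\infty,\qquad P_t(0)\le\exp(Ct^{-\theta})\quad\text{for }0<t\le1,
\]
with the following property. For every $\eps_0>0$ there is a symmetric, time independent coefficient with $|a-1|\le\eps_0$ for which~\eqref{NLHE} has a nonnegative weak solution $u$ with zero initial trace and $\int u(x,t)\dd x=1$ for all $t>0$.
\end{theorem}

\begin{proof}
It suffices to treat $d=2$. In higher dimensions we add one-dimensional jumps with density $|z|^{-3/2}\one_{\{|z|<1\}}$ along each further axis, and give them the coefficient $1$.

\emph{The L\'evy measure.} For $j\ge1$ let $r_j=1/(j\log(j+1))$ and $\ell_j(z)=e^{-|z|/r_j}/(2r_j)$. Define $\nu$ by
\[
\int f\dd\nu=\sum_{j\ge1}j^{\alpha-1}\int_\R\big(f(z,2^{-j})+f(z,-2^{-j})\big)\ell_j(z)\dd z .
\]
We have
\begin{equation}\label{series}
\sum_jj^{\alpha-1}r_j^\alpha<\infty,\qquad\sum_jj^{\alpha-1}r_j^2<\infty,\qquad\sum_jr_j=\infty .
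\end{equation}
In particular $\int|z|^\alpha\dd\nu<\infty$, and~\eqref{A0} is clear. The symbol satisfies
\[
m(\xi)=2\sum_jj^{\alpha-1}\Big(1-\frac{\cos(2^{-j}\xi_2)}{1+r_j^2\xi_1^2}\Big)\ge\sum_j\frac{r_j^2\xi_1^2}{1+r_j^2\xi_1^2}+\sum_jj^{\alpha-1}\one_{\{\cos(2^{-j}\xi_2)\le0\}} .
\]
The first sum on the right is at least $\frac12\lfloor|\xi_1|^{1/2}\rfloor$, because $r_j\ge j^{-2}$. For the second, write $\lfloor|\xi_2|/\pi\rfloor=\sum_{k\ge0}b_k2^k$ in base two. Then $\cos(2^{-j}\xi_2)\le0$ whenever $b_j\ne b_{j-1}$. Each finite set of indices $j\ge1$ equals $\{j:b_j\ne b_{j-1}\}$ for exactly one nonnegative integer. Hence
\[
P_t(0)\le Ct^{-2}\prod_{j\ge1}\big(1+e^{-tj^{\alpha-1}}\big)\le\exp(Ct^{-\theta})\quad\text{for }t\le1.
\]

\emph{The coefficient.} For $\eps>0$ let
\[
h_n(y)=\eps\sum_{j\le n}r_j\cos(2^j\pi y).
\]
These sums converge in $L^2_\loc(\R)$ to a function $h$, and a subsequence converges almost everywhere. The terms with $j>i$ have period $2^{-i}$. Therefore, for all $n$ and $y$,
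\begin{equation}\label{incr}
|h_n(y+2^{-i})-h_n(y)|\le\eps\pi\sum_{j\le i}r_j2^{j-i}\le C\eps r_i .
\end{equation}
For the same reason, $h(y+2^{-i})-h(y)=d_i(y):=h_i(y+2^{-i})-h_i(y)$ almost everywhere. Define
\[
a\big(x,x+(z,2^{-i})\big)=\frac{\ell_i(z-d_i(x_2))}{\ell_i(z)} .
\]
We extend $a$ by symmetry, and set $a=1$ on all other pairs. By~\eqref{incr}, $e^{-C\eps}\le a\le e^{C\eps}$, so $|a-1|\le\eps_0$ for small $\eps$.

\emph{The solution.} The map $\Psi(x)=(x_1-h(x_2),x_2)$ is a bijection that preserves Lebesgue measure, and
\[
D_{(z,2^{-i})}(f\circ\Psi)(x)=\big(D_{(z-d_i(x_2),2^{-i})}f\big)(\Psi(x)).
\]
By symmetry, the forms can be computed using only the jumps $(z,2^{-i})$. Changing variables in $z$ and $x_1$, we see that the form with coefficient $a$, evaluated at $(f\circ\Psi,g\circ\Psi)$, equals the reference form at $(f,g)$. So $f\mapsto f\circ\Psi$ is unitary in $L^2$, is an isomorphism of $\Hs$, and conjugates the two operators. Consequently
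\[
u(x,t)=P_t\big(x_1-h(x_2),x_2\big)
\]
is a nonnegative weak solution of mass one. It is bounded for $t$ away from $0$.

\emph{The trace.} Let $(X_t,Y_t)$ have density $P_t$. Then $u(\cdot,t)$ is the density of $(X_t+h(Y_t),Y_t)$. Since $X_t\to0$ in probability as $t\to0^+$, it is enough to show that $h(Y_t)\to+\infty$ in probability. For $n\ge k$,
\[
\mathbb E\,h_n(Y_t)\ge M_k(t):=\eps\sum_{j\le k}r_je^{-tm(0,2^j\pi)} .
\]
By~\eqref{incr} and~\eqref{series}, $\Gamma(h_n)\le C$ uniformly in $n$. Thus~\eqref{poincare} gives $\Var h_n(Y_t)\le Ct$. We apply Chebyshev's inequality and let $n\to\infty$ along the subsequence above. As $Y_t$ has a density, we obtain
\[
\mathbb P\big(h(Y_t)<M_k(t)-1\big)\le Ct\quad\text{for all }k .
\]
As $t\to0^+$, $M_k(t)$ tends to $\eps\sum_{j\le k}r_j$, which is unbounded in $k$ by~\eqref{series}. Hence $u(t)\to0$ in $L^1_\loc$.
\end{proof}

\begin{remark}
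The solution just constructed does not grow at infinity. It is a unit mass that comes in from infinity instantly. This is impossible for constant coefficients: in that case $u(t)=P_{t-s}*u(s)$, and $P_{t-s}*\eta$ vanishes at infinity for $\eta\in C_c(\Rd)$, uniformly in $s$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ar} D.~G. Aronson, \emph{Non-negative solutions of linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{22} (1968), 607--694; addendum, \textbf{25} (1971), 221--228.

\bibitem{BBCK} M.~T. Barlow, R.~F. Bass, Z.-Q. Chen, M.~Kassmann, \emph{Non-local Dirichlet forms and symmetric jump processes}, Trans. Amer. Math. Soc. \textbf{361} (2009), 1963--1999.

\bibitem{BPSV} B.~Barrios, I.~Peral, F.~Soria, E.~Valdinoci, \emph{A Widder's type theorem for the heat equation with nonlocal diffusion}, Arch. Ration. Mech. Anal. \textbf{213} (2014), 629--650.

\bibitem{BSV} M.~Bonforte, Y.~Sire, J.~L. V\'azquez, \emph{Optimal existence and uniqueness theory for the fractional heat equation}, Nonlinear Anal. \textbf{153} (2017), 142--168.

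\bibitem{CKW} J.~Chaker, M.~Kassmann, M.~Weidner, \emph{Parabolic problems for direction-dependent local-nonlocal operators}, arXiv:1912.09919.

\bibitem{Ch} L.~H.~Y. Chen, \emph{Poincar\'e-type inequalities via stochastic integrals}, Z. Wahrsch. Verw. Gebiete \textbf{69} (1985), 251--277.

\bibitem{DL} R.~Dautray, J.-L. Lions, \emph{Mathematical analysis and numerical methods for science and technology}, Vol.~5, Springer, 1992.

\bibitem{Da} E.~B. Davies, \emph{Heat kernels and spectral theory}, Cambridge University Press, 1989.

\bibitem{GQSV} I.~Gonz\'alvez, F.~Quir\'os, F.~Soria, Z.~Vondra\v{c}ek, \emph{On the nonlocal heat equation for certain L\'evy operators and the uniqueness of positive solutions}, arXiv:2504.04246.

\bibitem{GHL} A.~Grigor'yan, J.~Hu, K.-S. Lau, \emph{Estimates of heat kernels for non-local regular Dirichlet forms}, Trans. Amer. Math. Soc. \textbf{366} (2014), 6397--6441.

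\bibitem{GK} T.~Grzywny, M.~Kwa\'snicki, \emph{Liouville's theorems for L\'evy operators}, arXiv:2301.08540.

\bibitem{IM} K.~Ishige, M.~Murata, \emph{Uniqueness of nonnegative solutions of the Cauchy problem for parabolic equations on manifolds or domains}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{30} (2001), 171--223.

\bibitem{KS} M.~Kassmann, R.~W. Schwab, \emph{Regularity results for nonlocal parabolic equations}, arXiv:1305.5418.

\bibitem{LW} N.~Liao, M.~Weidner, \emph{Nonnegative solutions to nonlocal parabolic equations}, arXiv:2505.08449.

\bibitem{Me} P.-A. Meyer, \emph{Renaissance, recollements, m\'elanges, ralentissement de processus de Markov}, Ann. Inst. Fourier \textbf{25} (1975), 465--497.

\bibitem{Na} J.~Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. \textbf{80} (1958), 931--954.

\bibitem{St} G.~Stampacchia, \emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier \textbf{15} (1965), 189--257.

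\bibitem{Wi} D.~V. Widder, \emph{Positive temperatures on an infinite rod}, Trans. Amer. Math. Soc. \textbf{55} (1944), 85--95.

\end{thebibliography}

\end{document}
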